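# A stopping-time-free proof of the characterization of the Békollé–Bonami class $B_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleman, Pott and Reguera proved that seven $A_\infty$-type conditions are equivalent for weights on the disc that are nearly constant on the tops of Carleson boxes. We prove this by one cycle of seven short implications. Each estimate compares the weight, or its maximal function, with a depth function that does not depend on the weight. The only tools are Tonelli's theorem, the inequalities of Hölder and Jensen, and geometric series. We also correct the quantitative clause of the original statement.

## 1. The theorem

Normalize arc length and area so that $|\mathbb T|=|\mathbb D|=1$. Arcs are taken to be open, since their endpoints affect only null sets. For an arc $I$ and $0<\rho<1$, the Carleson box and its $\rho$-top are
$$
Q_I=\{z:\ z/|z|\in I,\ 0<1-|z|<|I|\},\qquad
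T_{I,\rho}=\{z\in Q_I:\ 1-|z|>(1-\rho)|I|\}.
$$
Write $T_I=T_{I,1/2}$. For a countable union $E=\bigcup_i I_i$ of disjoint arcs, write $Q_E=\bigcup_i Q_{I_i}$.

A *weight* is a positive integrable function $w$ on $\mathbb D$. Put
$$
w(\Omega)=\int_\Omega w,\qquad \langle f\rangle_Q=\frac1{|Q|}\int_Q f,\qquad Mf(z)=\sup_{L:\,z\in Q_L}\langle |f|\rangle_{Q_L},
$$
where the supremum is over all arcs $L$. The standing hypothesis is that, for some $\rho\in(0,1)$ and $C_\rho\ge1$,
$$
w(z)\le C_\rho\,w(\xi)\qquad\text{for all arcs } I\text{ and all }z,\xi\in T_{I,\rho}. \tag{O}
$$

We may take $\rho=3/4$. Indeed, choose $N$ with $(1-\rho)^N\le 1/4$. Two nonzero points on one radius lie in a common $\rho$-top if their distances to $\mathbb T$ differ by a factor less than $(1-\rho)^{-1}$. Every point of $T_{I,3/4}$ can be joined to $T_{I,\rho}$ by $N$ such steps, so $C_{3/4}=C_\rho^{2N+1}$ works. Throughout, we write $K=C_{3/4}$.

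**Theorem.** *Let $w$ be a weight satisfying* (O). *The following are equivalent. In each condition, $Q=Q_I$ ranges over all Carleson boxes, and $C,\delta,r,p$ are independent of $Q$.*

**(1)** $\displaystyle B_\infty(w):=\sup_Q\frac1{w(Q)}\int_Q M(w1_Q)<\infty$.

**(2)** $\displaystyle\int_Q w\log\Big(e+\frac{w}{\langle w\rangle_Q}\Big)\le C\,w(Q)$.

**(3)** *For each $\varepsilon\in(0,1)$ there is $\delta>0$ such that $w(Q_E)<\varepsilon w(Q)$ whenever $E\subset I$ is a countable union of disjoint arcs with $|Q_E|<\delta|Q|$.*

**(3′)** *For each $\varepsilon\in(0,1)$ there is $\delta>0$ such that $w(\Omega)<\varepsilon w(Q)$ whenever $\Omega\subset Q$ is measurable with $|\Omega|<\delta|Q|$.*

**(4)** $\langle w^r\rangle_Q^{1/r}\le C\langle w\rangle_Q$ *for some $r>1$.*

**(5)** $w\in B_p$ *for some $p>1$, that is,* $\langle w\rangle_Q\,\langle w^{-1/(p-1)}\rangle_Q^{p-1}\le C$.

**(6)** $\langle w\rangle_Q\,\exp\langle\log w^{-1}\rangle_Q\le C$.

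*Moreover, in* (2) *one can take*
$$
C=9B_\infty(w)+\log K\ \le\ (9+\log K)\,B_\infty(w).
$$

This is Theorem 1.7 of [1], with one correction. The arXiv version of [1] asserts that (2) holds with $C=C'B_\infty(w)$ for an *absolute* constant $C'$, although its proof uses the constant in (O). Read literally, that assertion is false. Section 5 shows that a term of order $\log K$ is unavoidable.

## 2. Previous proofs and what is new

The proof in [1] follows the classical theory of Muckenhoupt weights. It uses three stopping-time arguments, for (1)⇒(2), (3)⇒(4) and (3)⇒(5), and a separate proof that $w$ is doubling. It also quotes a weighted maximal inequality, and four implications from Duoandikoetxea, Martín-Reyes and Ombrosi [2].

Goksan [3] added further equivalent conditions and showed by examples that (O) is sharp. Mudarra and Perfekt [6] found necessary and sufficient side conditions for the main implications for arbitrary weights. Under (O), their results give another proof that (1), (4), (5) and (6) are equivalent. Their tools include Calderón–Zygmund decompositions, doubling, dyadic maximal and minimal operators, and a self-improvement lemma adapted from Hytönen, Pérez and Rela [4].

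What is new here is the proof, together with the corrected constant. The proof uses no stopping time or Calderón–Zygmund decomposition, no doubling property of $w$, and no covering lemma or maximal theorem. It quotes no result about weights. The idea is that, under (O), a weight can differ greatly from its value at the top of a box only deep inside the box. So the fixed layers of the box can replace the stopping families.

Some ingredients are known, and all are proved again below.

- The lower bound in Lemma 2 appears, up to its constant, in [1, Section 2].
- Estimate (C) expresses the familiar bounded hyperbolic oscillation of $\log w$; see [5].
- Iterating a lower bound for the mass of tops, as we do in (6)⇒(4), is standard; see [7, Section 2].

## 3. The depth function

Fix an arc $I$, and write $Q=Q_I$ and $\langle\cdot\rangle=\langle\cdot\rangle_Q$. For $k\ge0$, let $\mathcal D_k$ consist of the $2^k$ arcs obtained by bisecting $I$ $k$ times, and let $\mathcal D=\bigcup_k\mathcal D_k$. Define
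$$
n=\sum_{J\in\mathcal D}1_{Q_J},\qquad S_k=\{n>k\}=\bigcup_{J\in\mathcal D_k}Q_J .
$$
We call $n$ the *depth*. The top halves $T_J$, $J\in\mathcal D$, partition $Q$ up to a null set, which we ignore. If $J\in\mathcal D_k$, then $n=k+1$ on $T_J$.

Since $|Q_J|=|J|^2(2-|J|)$ and $|T_J|=|J|^2(1-\frac34|J|)$, we have
$$
|T_J|\ge\tfrac14|Q_J|,\qquad 4^{-k}|Q|\le|Q_J|\le2\cdot4^{-k}|Q|\qquad(J\in\mathcal D_k).
$$
Summing over $\mathcal D_k$, and then over $k$, gives
$$
|S_k|\le2^{1-k}|Q|,\qquad \langle n\rangle\le4,\qquad \big\langle(3/2)^n\big\rangle\le\sum_{k\ge0}(3/2)^{k+1}2^{1-k}=12. \tag{A}
$$

**Lemma 1.** *If $w$ satisfies* (O), *then for almost every $z\in Q$ and every $\xi\in T_I$,*
$$
w(z)\le K\,4^{n(z)}\langle w\rangle, \tag{B}
$$
$$
K^{-n(z)}w(\xi)\le w(z)\le K^{n(z)}w(\xi). \tag{C}
$$

*Proof.* Let $z\in T_J$ with $J\in\mathcal D$. Then $w(z)|T_J|\le Kw(T_J)\le Kw(Q)$ and $|T_J|\ge4^{-n(z)}|Q|$. This gives (B).

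If $L'$ is a half of an arc $L$, then $T_L\cup T_{L'}\subset T_{L,3/4}$. Applying (O) along the chain of dyadic arcs from $I$ down to $J$ gives (C). ∎

The next lemma eliminates the maximal function from the problem.

**Lemma 2.** *For every weight $w$,*
$$
\frac14\int_Q wn\ \le\ \int_Q M(w1_Q)\ \le\ 8\int_Q wn .
$$

*Proof.* For $J\in\mathcal D$, we have $M(w1_Q)\ge w(Q_J)/|Q_J|$ on $T_J$. Hence
$$
\int_Q M(w1_Q)\ge\frac14\sum_{J\in\mathcal D}w(Q_J)=\frac14\int_Q wn .
$$

For the upper bound, use $|Q_L|\ge|L|^2$ and move the supremum inside the integral:
$$
M(w1_Q)(z)\le\int_Q H(z,\zeta)\,w(\zeta)\,dA(\zeta),\qquad H(z,\zeta)=\sup_L\frac{1_{Q_L}(z)1_{Q_L}(\zeta)}{|L|^2}.
$$
The kernel $H$ is lower semicontinuous, hence measurable.

Fix $\zeta\in Q$. If $\zeta\in Q_L$, then $|L|>1-|\zeta|>2^{-n(\zeta)}|I|$. Thus $H(\cdot,\zeta)\le4^{n(\zeta)}|I|^{-2}$. If $H(z,\zeta)>\lambda$, then both $1-|z|$ and the arc distance from $z/|z|$ to $\zeta/|\zeta|$ are less than $\lambda^{-1/2}$. The set of such $z$ has area at most $4/\lambda$. Therefore
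$$
\int_Q H(z,\zeta)\,dA(z)\le\frac{|Q|}{|I|^2}+\int_{|I|^{-2}}^{4^{n(\zeta)}|I|^{-2}}\frac4\lambda\,d\lambda\le2+4n(\zeta)\log4\le8n(\zeta).
$$
Tonelli's theorem finishes the proof. ∎

## 4. Proof of the theorem

We prove
$$
(1)\Rightarrow(2)\Rightarrow(3')\Rightarrow(3)\Rightarrow(5)\Rightarrow(6)\Rightarrow(4)\Rightarrow(1).
$$
In each step, $Q=Q_I$ is an arbitrary box, and all parameters are chosen independently of $Q$.

**(1)⇒(2).** By (B) and $n\ge1$, we have $e+w/\langle w\rangle\le2K4^n\le K8^n$. By Lemma 2,
$$
\int_Q w\log\Big(e+\frac w{\langle w\rangle}\Big)\le w(Q)\log K+(\log8)\int_Q wn\le\big(\log K+9B_\infty(w)\big)\,w(Q).
$$
This also proves the last assertion of the theorem, because $B_\infty(w)\ge1$.

**(2)⇒(3′).** Split $\Omega$ according to whether $w\le\lambda\langle w\rangle$. This gives
$$
\frac{w(\Omega)}{w(Q)}\le\lambda\frac{|\Omega|}{|Q|}+\frac C{\log(e+\lambda)} .
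$$
Choose $\lambda>0$ so that the last term is less than $\varepsilon/2$, and take $\delta=\varepsilon/(2\lambda)$.

**(3′)⇒(3).** Take $\Omega=Q_E$.

**(3)⇒(5).** Let $\delta$ correspond to $\varepsilon=1/2$, and choose $m\ge1$ with $2^{1-m}<\delta$. The set $S_m$ has the form $Q_E$, so (A) and (3) give $w(S_m)<\frac12w(Q)$. Fix $\xi\in T_I$. Since $n\le m$ outside $S_m$, the upper bound in (C) gives
$$
\langle w\rangle\le\frac{2\,w(Q\setminus S_m)}{|Q|}\le2K^mw(\xi).
$$
Choose $s>0$ with $K^s\le3/2$. By the lower bound in (C) and by (A),
$$
\langle w^{-s}\rangle\le w(\xi)^{-s}\langle K^{sn}\rangle\le12\,w(\xi)^{-s}.
$$
Thus $\langle w\rangle\langle w^{-s}\rangle^{1/s}\le2K^m12^{1/s}$. This is (5) with $p=1+1/s$.

**(5)⇒(6).** With $s=1/(p-1)$, Jensen's inequality gives $\exp\langle\log w^{-1}\rangle\le\langle w^{-s}\rangle^{1/s}$.

**(6)⇒(4).** We may assume $C\ge1$. By (C) and (A), every $\xi\in T_I$ satisfies
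$$
\langle w\rangle\le C\exp\langle\log w\rangle\le CK^{\langle n\rangle}w(\xi)\le CK^4w(\xi).
$$
Integrating over $T_I$ gives $w(T_I)\ge c\,w(Q_I)$, where $c=1/(4CK^4)$. This holds for every arc, so we may sum it over $\mathcal D_k$ to get $w(S_k)-w(S_{k+1})\ge c\,w(S_k)$. Hence
$$
w(S_k)\le(1-c)^kw(Q).
$$
Choose $s>0$ with $4^s(1-c)<1$. Since $n=k+1$ on $S_k\setminus S_{k+1}$, (B) gives
$$
\int_Q w^{1+s}\le\big(K\langle w\rangle\big)^s\sum_{k\ge0}4^{(k+1)s}w(S_k)\le\frac{(4K)^s}{1-4^s(1-c)}\,\langle w\rangle^s\,w(Q).
$$
This is (4) with $r=1+s$.

**(4)⇒(1).** Let $r'=r/(r-1)$. By Lemma 2 and Hölder's inequality,
$$
\int_Q M(w1_Q)\le8|Q|\,\langle w^r\rangle^{1/r}\langle n^{r'}\rangle^{1/r'}\le8C\,\langle n^{r'}\rangle^{1/r'}w(Q).
$$
By (A), $\langle n^{r'}\rangle$ is bounded by a constant depending only on $r$. ∎

## 5. The constants

This section is not needed for the proof of the theorem.

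**The term $\log K$ is necessary.** Let $D\subset\{|z|<1/2\}$ be a disc of area $a$, and let $w=1+a^{-1}1_D$. Then (O) holds with $K=1+1/a$. Every box that meets $D$ has area greater than $1/4$. So $Mw\le5\le5w$, and hence $B_\infty(w)\le5$.

Now take $|I|=1$, so that $w(Q)=\langle w\rangle=2$. Since $w(D)\ge1$, any constant $C$ in (2) satisfies
$$
2C\ge\int_D w\log\frac w2\ge\log\frac K2 .
$$
Letting $a\to0$ shows that $C$ cannot be bounded in terms of $B_\infty(w)$ alone. It also shows that the order $\log K$ in the theorem is optimal.

**The reverse Hölder exponent.** The stopping-time method of [4, 6] gives (4) with $r-1$ of order $1/B_\infty(w)$. The depth function gives the same order.

Put $B=B_\infty(w)$ and $m=\lfloor8B\rfloor$. By Lemma 2,
$$
w(S_m)\le\frac1{m+1}\int_Q wn\le\frac12w(Q).
$$
This holds in every box, so $w(S_{jm})\le2^{-j}w(Q)$ for all $j\ge0$. Take $s=1/(32B)$, so that $4^{sm}\le\sqrt2$. Applying (B) on each set $S_{jm}\setminus S_{(j+1)m}$ gives
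$$
\langle w^{1+s}\rangle\le K^s\langle w\rangle^{1+s}\sum_{j\ge0}2^{(j+1)/2}\,2^{-j}\le5K^s\langle w\rangle^{1+s}.
$$
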